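# Monotone Clustered Level Planarity via a Parity Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem Monotone Clustered Level Planarity (mCLP) asks for a level-planar drawing in which each cluster can be made connected by $y$-monotone edges. Fink, Pfretzschner, Rutter, and Sieper recently proved that mCLP is fixed-parameter tractable in the vertex cover number plus the number of clusters. The hardest part of their proof shows that few vertices of degree at most 1 are needed to connect the clusters.

We give a much shorter proof of their theorem. In a smallest solution, these vertices line up along a few monotone curves. If such a curve is long, then every connecting path crosses some piece of it an even number of times, and a reflection argument from the theory of string graphs produces a smaller solution.

## 1 Introduction

Constrained planarity problems ask for crossing-free drawings that also display information about the vertices, such as their rank in a hierarchy or their membership in a group. We study a problem that involves both.

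**Level Planarity.** A *level graph* is a graph $G$ with a map $\ell\colon V(G)\to\mathbb N$ that puts adjacent vertices on different *levels*. A crossing-free drawing is *level-planar* if each vertex $v$ lies at height $\ell(v)$ and each edge is strictly $y$-monotone. The existence of such a drawing can be tested in linear time [7].

**Clustered Planarity.** A *flat clustering* $T$ partitions $V(G)$ into $|T|$ *clusters*; we write $T(v)$ for the cluster of $v$. Clustered Planarity asks for a planar drawing in which the clusters occupy disjoint disks, and no edge crosses the boundary of a disk more than once. It is solvable in polynomial time [6]. Cornelsen and Wagner [2] characterized such drawings by the existence of *augmentation edges* that make the clusters connected.

**Monotone Clustered Level Planarity.** Fink et al. [4] carried this characterization over to level graphs. A triple $(G,\ell,T)$ is a yes-instance of mCLP if some level-planar drawing of $G$ can be extended without crossings by $y$-monotone or horizontal augmentation edges so that

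1. each cluster induces a connected subgraph, and
2. no cycle within a cluster encloses a vertex of another cluster.

The problem is NP-complete [4], and it remains so on forests with components of constant size [5]. On the positive side, the main theorem of [5] states that mCLP is FPT in the vertex cover number $\mathrm{vc}(G)$ plus $|T|$. The difficulty is that even an isolated vertex can be indispensable, because a path of augmentation edges can change its vertical direction only at a vertex.

**Contributions and Structure.** We give a simpler proof of this theorem. We keep the plan of [5]: show that a yes-instance has a small subinstance whose solution leaves room for all other vertices, and search for it by dynamic programming. The core, the blueprints, and the notions of wedge and blocker come from [5], and our certificates are a variant of its tidy solutions. Klemz and Sieper [8] used a related analysis of degree-2 vertices for Constrained Level Planarity.

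What changes is the bound on the subinstance. In [5] it rests on six normalization rules, a decomposition into bridges, a lemma on polygon diagonals, a redrawing lemma, and an analysis of spiralling paths. We treat all vertices of degree 2 in one pass, and all vertices of degree at most 1 by one minimality argument. Its key step adapts the parity and reflection argument by which Schaefer and Štefankovič [10] bounded the number of crossings in string graphs. We prove the version we need.

Section 3 contains the complete proof, which gives a doubly exponential dependence on the parameter. Section 4 is not needed for the theorem. It shows that a short addition recovers the polynomial bound on the subinstance from [5].

## 2 Preliminaries

A polygonal curve is *monotone* if its height never decreases when it is traversed in a suitable direction. In particular, it may contain horizontal pieces. We use the following theorem of Biedl; see also Pach and Tóth [9].

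**Proposition 1** ([1]). *A crossing-free drawing of a simple graph with monotone edges can be turned into a crossing-free straight-line drawing with the same vertex heights and the same left-to-right order of vertices and edges on every level.*

We call this *straightening*. It does not change which vertices and edges a cycle encloses.

A *solution* of $\mathcal I=(G,\ell,T)$ is a crossing-free drawing, with monotone edges and with each vertex on its level, of a simple graph that consists of $G$ and some augmentation edges, such that

- **(S1)** each cluster induces a connected subgraph, and
- **(S2)** no cycle *of $G$* within a cluster encloses a vertex of another cluster.

Every yes-instance has a solution. Conversely, given a solution, straighten it and repeatedly delete an augmentation edge that joins different clusters or lies on a cycle within a cluster. The result satisfies conditions 1 and 2 above. So the yes-instances are exactly the instances with a solution.

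For background on parameterized complexity, see [3].

## 3 mCLP is FPT parameterized by $\mathrm{vc}(G)+|T|$

We first define certificates and show that they extend to solutions. We then prove that every yes-instance has a small certificate, and finally show how to search for one.

**Notation.** Let $\mathcal I=(G,\ell,T)$ be an instance with $n$ vertices. We may assume that $G$ is planar. Let $Q$ be a minimum vertex cover, and put $k=|Q|$ and $s=k+|T|$. Degrees refer to $G$ unless stated otherwise.

Two vertices outside $Q$ are *twins* if they have the same neighborhood and the same cluster. A vertex of degree 2 outside $Q$ is a *transversal* if its level lies between the levels of its neighbors, and an *ear* otherwise. When a pair $x,y\in Q$ is understood, the clusters other than $T(x)$ and $T(y)$ are called *foreign*.

**The Core.** The *core* $C$ consists of $Q$, all vertices of degree at least 3, and one highest and one lowest vertex from each class of twins of degree at most 1. By Euler's formula, at most $2k$ vertices outside $Q$ have degree at least 3. Hence $|C|\le 3k+2(k+1)|T|=O(s^2)$.

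### 3.1 Subinstances and Certificates

For $C\subseteq X\subseteq V(G)$, let $\mathcal I[X]$ be the subinstance induced by $X$, and consider a solution of it. Let $a,b\in X\setminus Q$ both have the neighborhood $\{x,y\}$ in $G$. An augmentation edge $ab$ is a *rung* if the cycle $xayb$, its *frame*, encloses $ab$ and nothing else. A vertex $v\notin X$ with neighborhood $\{x,y\}$ *fits* this rung if

- **(F1)** $a,b,v$ lie in one cluster, or none of them lies in a foreign cluster, and
- **(F2)** $a,b,v$ are all transversals, or they are all ears and $\ell(v)$ lies strictly between $\ell(a)$ and $\ell(b)$.

A *certificate* consists of a set $X\supseteq C$, a solution of $\mathcal I[X]$, and an assignment of each degree-2 vertex outside $X$ to a rung that it fits, such that no rung receives two ears from the same level. Its *size* is $|X|$.

**Lemma 2.** *If $\mathcal I$ has a certificate, then it is a yes-instance.*

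*Proof.* We first insert the missing vertices of degree 2. Straighten the solution and consider a rung $ab$ with frame $xayb$.

- If $a$ and $b$ are ears, we subdivide $ab$ with the assigned vertices and join these to $x$ and $y$ by straight segments.
- If $a$ and $b$ are transversals, the frame consists of two monotone paths from $x$ to $y$. We erase $ab$ and draw the paths $xvy$ of the assigned vertices $v$ side by side in the frame. We then join the middle vertices of consecutive paths by monotone edges.

In both cases $ab$ becomes a path through the assigned vertices. By (F1), either this path lies in one cluster, or each of its vertices is adjacent to $x$ or $y$ within its own cluster. Thus (S1) holds.

A new vertex lies on a cycle of $G$ within a cluster $\mu$ only if $x,y\in\mu$, and then (F1) puts its whole frame in $\mu$. So every cycle of $G$ within $\mu$ avoids the outer face of the old drawing of $G[X\cap\mu]$. This face contains all old vertices of the other clusters. As each cluster is connected and contains an old vertex, (S2) holds.

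Now erase all augmentation edges between different clusters. We insert the vertices $v$ of degree at most 1 one at a time, straightening before each step. They lie on no cycle of $G$, so it suffices to connect each of them to its cluster.

Let $v$ have the single neighbor $x$, say with $\ell(x)<\ell(v)$. The core contains a twin $w$ of $v$ with $\ell(w)\ge\ell(v)$. Place $v$ on its level just to the right of the segment $xw$, and draw $xv$ and $vw$. Other edges can be in the way only if $\ell(v)=\ell(w)$. They are then augmentation edges at $w$, and we reattach them from $w$ to $v$.

Let $v$ be isolated. The core contains a twin at least as high as $v$ and a twin at least as low. Since the cluster of $v$ is connected, its drawing meets the level $\ell(v)$. Place $v$ just to the left of the leftmost such point $p$. If $p$ is a vertex, join $v$ to $p$. Otherwise, join $v$ to an endpoint of the edge through $p$. ∎

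Next, we remove most ears and transversals.

**Lemma 3.** *Every yes-instance has a certificate that contains only $O(s^4)$ ears and transversals.*

*Proof.* Start with a straight-line solution of $\mathcal I$, and fix $x,y\in Q$. At most one vertex with neighborhood $\{x,y\}$ lies on the line through $x$ and $y$. Let $v_1,\dots,v_m$ be the non-core vertices with this neighborhood on one side of the line. The triangles $xv_iy$ are nested, and we number them from the inside out. If $v_i$ is an ear, say above $x$ and $y$, then $v_{i+1}$ is strictly higher than $v_i$. So the sequence consists of transversals, followed by ears with strictly monotone levels.

Let the *cell* $L_i$ be the interior of the quadrilateral $xv_iyv_{i+1}$. We call it *plain* if

1. it contains no core vertex,
2. $v_i$ and $v_{i+1}$ are both transversals or both ears, and
3. neither $v_i$ nor $v_{i+1}$ lies in a foreign cluster, or they are joined through $L_i$ by a path within a foreign cluster.

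The first condition fails for at most $|C|$ cells, and the second for at most one. For the third, note that the paths $xv_iy$ divide the plane into cyclically arranged regions. A foreign cluster $\nu$ is connected and avoids $x$ and $y$. Its vertices among $v_1,\dots,v_m$ therefore form a cyclic interval, in which consecutive vertices are joined within $\nu$ through the region between them. So $\nu$ causes at most two failures, at the ends of this interval.

Cutting the sequence at the cells that are not plain thus yields at most $|C|+2|T|+2$ *runs*. A run either lies in one foreign cluster or avoids all foreign clusters. For each run $v_i,\dots,v_j$ with $i<j$, we erase everything inside the quadrilateral $xv_iyv_j$ and draw the segment $v_iv_j$. This is a rung, and we assign $v_{i+1},\dots,v_{j-1}$ to it. They fit, and the ears among them lie on distinct levels. Since the quadrilateral encloses no core vertex, all other erased vertices are non-core vertices of degree at most 1. No edge of $G$ between remaining vertices is erased, as the segment $xy$ lies outside the quadrilateral.

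Erasing preserves (S2). For (S1), consider a path within a cluster that led through the quadrilateral from one corner to another. Any two corners other than $x,y$ are now adjacent, so assume that the path joined $x$ and $y$. Then the run does not lie in a foreign cluster, since a foreign path from $v_i$ to $v_j$ would have crossed it. Hence $T(v_i)=T(x)=T(y)$, and $xv_iy$ replaces the path.

We do this in turn for all pairs $x,y$ and both sides. Each step erases only ears and transversals of its own runs, so earlier rungs survive. In the end $O(k^2(|C|+|T|))=O(s^4)$ ears and transversals remain. ∎

The following lemma is the heart of the proof.

**Lemma 4.** *Every yes-instance has a certificate of size $2^{O(s^4)}$.*

*Proof.* Let $Z_0$ consist of the core and the ears and transversals of the certificate from Lemma 3. Among all certificates whose vertex set $X$ consists of $Z_0$ and vertices of degree at most 1, choose a smallest one and straighten it. Let $F$ consist of one spanning tree for each cluster. Erase all augmentation edges that are neither rungs nor in $F$.

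A vertex of $X\setminus Z_0$ with at most one edge in $F$ could be deleted, so all leaves of $F$ lie in $Z_0$. Let $Z$ consist of $Z_0$ and the vertices with at least three edges in $F$. Then $z:=|Z|\le 2|Z_0|=O(s^4)$. We call the vertices of $X\setminus Z$ *free*.

Cutting $F$ at $Z$ gives at most $z$ paths, the *strands*, whose inner vertices are exactly the free vertices. Besides its two strand edges, a free vertex has at most one edge, its *tail*. A tail belongs to $G$ and ends in $Q$.

A *shortcut* replaces subpaths of strands by single monotone edges, and deletes the inner vertices of these subpaths with their tails. A new edge is omitted if its ends are already adjacent. A crossing-free shortcut preserves (S1) and (S2). It also preserves the rungs, because both faces inside a frame are triangles. By minimality, **no crossing-free shortcut deletes a vertex.**

In particular, the two strand edges of a free vertex do not form a monotone curve. So each free vertex is a *peak*, with both strand neighbors strictly below it, or a *valley*, with both strictly above it.

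**Claim 5.** *The peaks can be partitioned into at most $z$ sequences, called chains, and so can the valleys, with the following properties. Drawn as polygonal lines, the chains are strictly monotone and pairwise disjoint, and they meet the drawing only in their own vertices. At each inner vertex of a chain, the two strand edges leave on different sides of the chain.*

*Proof of claim.* Let $v$ be a peak with strand neighbors $a$ and $b$, where $\ell(a)\ge\ell(b)$. Let $b'$ be the point of the edge $vb$ at height $\ell(a)$, and consider the closed triangle $vab'$. Suppose that it contains no vertex other than $v,a,b$. Then only the tail of $v$ can cross its base $ab'$, and the curve from $b$ via $b'$ to $a$ is a shortcut that deletes $v$.

So the triangle contains another vertex. Let $\beta(v)$ be a highest one, the *blocker* of $v$. The *wedge* $W(v)$ is the part of the open triangle that lies strictly above the level of $\beta(v)$. It contains no vertex, so it meets no edge except possibly the tail of $v$. For valleys, we define blockers and wedges symmetrically.

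From any point of $W(v)$, the nearest edges of $F$ to the left and to the right are the two strand edges of $v$, and these determine $v$. Hence all wedges are pairwise disjoint. For a peak $v$, the points just above $\beta(v)$ lie in $W(v)$. It follows that no vertex is the blocker of two peaks. It also follows that $\beta(v)$ is not a valley, whose strand edges would enter $W(v)$.

Thus the map $\beta$ arranges the peaks into descending sequences, and the last peaks of these sequences have distinct blockers in $Z$. These sequences are the chains of peaks; valleys are symmetric. The segment from $v$ to a free blocker $\beta(v)$ runs through $W(v)$, between the strand edges of $v$. It does not cross the tail of $v$, which is another segment starting at $v$. This gives all the stated properties. ◁

**Claim 6.** *At most $k(4z+2)$ vertices of a chain have a tail.*

*Proof of claim.* Consider a chain $S$, say of peaks, and a vertex $x\in Q$. Let $q_1,\dots,q_r$ be the vertices of $S$ whose tails end in $x$, in their order along $S$, and assume $r\ge3$. These tails and the part of $S$ from $q_1$ to $q_r$ form a 2-connected plane graph $H$. Each face of $H$ is bounded by a cycle and is therefore incident to at most two tails.

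For $1<i<r$, some strand edge $q_iu$ leaves $S$ on the same side as the tail $q_ix$. We have $u\ne x$, and $u$ is a valley or belongs to $Z$. So $u$ lies in a face of $H$ incident to this tail. Every chain of valleys is disjoint from $H$ and thus lies in a single face. Hence at most $2z$ faces contain a valley or a vertex of $Z$, and $r-2\le 4z$. ◁

A *window* is a nonempty set of consecutive inner vertices of a chain, none of which has a tail. The next claim adapts the argument of Schaefer and Štefankovič [10].

**Claim 7.** *Every window contains an odd number of vertices of some strand.*

*Proof of claim.* Suppose that a window $J$ of a chain $S$ contains an even number of vertices of every strand. Along each strand, pair the first vertex of $J$ with the second, the third with the fourth, and so on. The subpaths between partners are pairwise disjoint. Each has an inner vertex, since two peaks, or two valleys, are never adjacent. We shortcut all these subpaths at once.

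Shift the horizontal lines of the plane sideways so that $S$ becomes vertical; this keeps all edges monotone. Each $v\in J$ has exactly two edges, one on either side of $S$. Redraw them near $v$ so that both start with a short horizontal piece. Let $D$ be an ellipse that is symmetric about $S$, contains $J$ in its interior, and is so thin that it meets the drawing only in these pieces.

The strand of $v\in J$ crosses the boundary of $D$ in two points at height $\ell(v)$, which are mirror images of each other. Let $v^-$ be the one on the subpath to the partner of $v$, and let $v^+$ be the other.

For partners $u,v$, the subpath runs from $u^-$ to $v^-$ outside $D$. Since the subpaths are disjoint, no two pairs $\{u^-,v^-\}$ alternate along the boundary of $D$. By reflection, no two pairs $\{u^+,v^+\}$ alternate either. Now erase the subpaths, slide each $v\in J$ along its remaining edge to $v^+$, and join partners by straight chords of $D$. The chords do not cross, and all vertices stay on their levels. This shortcut deletes a vertex, a contradiction. ◁

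For each prefix of a window, including the empty one, record the parity of the number of its vertices on each strand. If two prefixes had the same record, their difference would contradict Claim 7. So every window has fewer than $2^z$ vertices. By Claim 6, each chain consists of $O(kz+1)$ windows and $O(kz+1)$ further vertices. There are at most $2z$ chains, and hence $|X|=2^{O(z)}=2^{O(s^4)}$. ∎

### 3.2 Blueprints and Realizations

As in [5], we guess a certificate without the names and exact levels of its non-core vertices. The *type* of a core vertex is the vertex itself, and the type of any other vertex is its class of twins. Types determine adjacencies and clusters, and there are $s^{O(1)}$ of them.

A *blueprint* is a sequence $B_1,\dots,B_m$ of nonempty multisets of types in which each core vertex occurs exactly once, together with a solution of the instance that has $B_i$ on level $i$. A certificate *realizes* the blueprint that arises from it by dropping the empty levels and replacing vertices by their types.

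**Lemma 8.** *One can decide in polynomial time whether a given blueprint is realized by a certificate.*

*Proof.* Consider the *positions* $i=\frac12,1,\frac32,\dots,m+\frac12$, and put $B_i=\emptyset$ if $i$ is not an integer. A level of $\mathcal I$ *matches* position $i$ if

- it contains a set of vertices with types $B_i$ that includes all its core vertices, and
- its other degree-2 vertices, when placed at height $i$ in the blueprint, can be assigned to rungs that they fit, with at most one ear per rung.

This depends only on types, and it can be tested by bipartite matching. Let $A_i$ be the set of levels that match $i$. We claim that the blueprint is realized if and only if the nonempty levels of $\mathcal I$, read from bottom to top, form a word in
$$A_{1/2}^*\,A_1\,A_{3/2}^*\,A_2\cdots A_m\,A_{m+1/2}^*.$$

Given a certificate, send the levels that meet $X$ to the integer positions and the other levels to the positions in between. This shows that the word has the stated form. Conversely, given such a word, let $X$ consist of the sets chosen at the integer positions, and stretch the solution of the blueprint vertically to their levels. Fitting depends only on types and on the order of levels. So the assignments for the individual levels together form a certificate.

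Membership in this regular expression is decided by the usual dynamic program over prefixes. ∎

**Theorem 9.** *mCLP is FPT when parameterized by the vertex cover number plus the number of clusters.*

*Proof.* Compute $Q$ in time $2^kn^{O(1)}$, and then the core. Let $N$ be the bound from Lemma 4. By Lemmas 2 and 4, $\mathcal I$ is a yes-instance if and only if some blueprint with at most $N$ vertices is realized by a certificate. A solution is described by its augmentation edges and the left-to-right orders on its levels. So all these blueprints can be listed by brute force in time $2^{N^{O(1)}}$. We test each of them with Lemma 8. ∎

## 4 Certificates of Polynomial Size

Only the final pigeonhole step in Lemma 4 is exponential. We now replace it, using two further ideas from [5]: strands can be made to shrink, and a strand forms a row of cycles with a chain. The exchange below is a special case of the redrawing lemma of Brückner and Rutter that is used there.

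**Lemma 10.** *Every yes-instance has a certificate of size $s^{O(1)}$. Consequently, mCLP can be solved in time $2^{s^{O(1)}}n^{O(1)}$.*

*Proof.* In the setting of Lemma 4, it suffices to show that every window has fewer than $8z^2$ vertices. By symmetry, we consider windows of peaks.

Suppose that a strand has consecutive vertices $a,p,u,b$, where $p$ is a peak, $u$ is a valley, $\ell(a)\le\ell(u)$, and $\ell(p)\le\ell(b)$. In the strip between $\ell(u)$ and $\ell(p)$, the three edges bound a triangle $A$ with apex $p$ and, on the other side of $pu$, a triangle $B$ with apex $u$. Delete $p$ and $u$. On each level of the strip, exchange the contents of $A$ and $B$, and let a new edge $ab$ pass between them. Outside the strip, this edge follows $ap$ and $ub$.

Since $B$ is empty on the bottom level of the strip and $A$ is empty on the top level, no crossings arise. A cycle can enter either triangle only through its base, so it crosses each horizontal section of the triangle an even number of times. Hence every cycle of $G$ encloses the same vertices and edges as before. We have found a smaller certificate, a contradiction.

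It follows that of three successive peaks on a strand, the middle one is strictly higher than one of the other two. Otherwise it would form the above pattern with its two adjacent valleys and one of the outer peaks. We can therefore cut each strand, in the interior of an edge, into two *halves* along which the levels of the peaks are strictly monotone. There are at most $2z$ halves, and at most $2z$ points are ends of halves.

Suppose that a window has at least $8z^2$ vertices. Then some half $\pi$ contains $r\ge4z$ of them. These vertices $a_1,\dots,a_r$ occur in the same order on $\pi$ and on the chain. Let $K_i$ be the cycle formed by $\pi$ and the chain between $a_i$ and $a_{i+1}$.

The cycles $K_1,\dots,K_{r-1}$ are glued in a row at single vertices. They form a connected plane graph with $r$ faces, and each cycle borders exactly two faces. So more than $r/2\ge2z$ faces are bounded by at most two cycles, and one of these faces contains no end of a half. Its boundary is connected, and is thus $K_i$ or $K_i\cup K_{i+1}$ for some $i$.

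Every half other than $\pi$ crosses this boundary an even number of times, namely at its vertices on the corresponding part of the chain. In the first case, take the window from $a_i$ to $a_{i+1}$. In the second, take the window from $a_i$ to the predecessor of $a_{i+2}$. This window contains two vertices of $\pi$ and an even number of vertices of every other half, contradicting Claim 7. ∎

## 5 Conclusion

We have given a short proof that mCLP is FPT in the vertex cover number plus the number of clusters. Its main point is that a chain of nested peaks offers both a monotone curve along which to reroute and the vertices at which the rerouted paths can turn. The number of clusters enters only through the core, the runs in Lemma 3, and the number of types. The question from [5] of whether the vertex cover number alone suffices remains open.
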